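\documentclass[amsmath,amssymb]{revtex4}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\PT{$\cal{PT}$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Bounded solutions under transformations between nonlocal and local integrable equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yang and Yang found that substitutions such as $x\to ix$ turn many nonlocal integrable equations into local ones. These substitutions presuppose an analytic continuation, and they often create singularities. We determine the structure of the solutions that are bounded on both sides. For the nonlinear Schr\"odinger (NLS) equation, we prove that bounded global solutions of the local and nonlocal equations whose data match on the single line $x=0$ are restrictions of one meromorphic function on $\C^2$, of Segal--Wilson type. No analyticity or boundary condition is assumed. Analogous results hold for the matrix NLS, derivative NLS, complex modified Korteweg--de Vries (CMKdV) and Sasa--Satsuma equations. For the NLS and CMKdV equations we deduce that such solutions are finite-gap if periodic and multi-solitons if exponentially localized. We also obtain a sharp amplitude bound, which shows that no nonzero decaying bounded solution of the focusing nonlocal equations comes from a bounded local solution. In the defocusing nonlocal case we classify all odd pairs of finite mass, and find an infinite-dimensional family. Finally, we show that the transformations produce every bounded global solution of the nonlocal nonlinear diffusion equations.
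\end{abstract}

\maketitle

\section{Introduction}
The nonlinear Schr\"odinger (NLS) and modified Korteweg--de Vries equations are classical reductions of the Ablowitz--Kaup--Newell--Segur (AKNS) hierarchy \cite{AKNS}. In these reductions the two potentials of the scattering problem are related at the same point of space and time.

Ablowitz and Musslimani \cite{AM13} related them at mirror points instead, and obtained the \PT-symmetric NLS equation
\begin{equation}\label{NNLS}
iu_t(x,t)+u_{xx}(x,t)+2\sigma u^2(x,t)u^*(-x,t)=0 .
\end{equation}
It is called focusing for $\sigma=1$ and defocusing for $\sigma=-1$. Many other nonlocal equations followed, among them the reverse space-time complex modified Korteweg--de Vries (CMKdV) equation and a nonlocal derivative NLS equation \cite{AM16,AM17,ZhouZX}. Solutions of (\ref{NNLS}) can blow up even when they are small in $H^1$ \cite{Genoud}, while data that are small in $L^1$ and lie in suitable weighted spaces give global solutions \cite{RS,ZF,Takaoka}.

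Yang and Yang \cite{YY} observed that the substitution
\begin{equation}\label{YYmap}
u(x,t)=v(-ix,-t)
\end{equation}
links (\ref{NNLS}) with the local equation
\begin{equation}\label{NLS}
iv_t+v_{xx}-2\sigma|v|^2v=0 ,
\end{equation}
and they gave similar substitutions for many other equations. They applied these to explicit solutions, and pointed out that a regular $v$ can give a singular $u$. This leaves two questions. When does the continuation in (\ref{YYmap}) exist? Which solutions are well behaved on both sides? The closest general result that we know is due to Domrin \cite{Dom10} (see \cite{Shumkin} for matrix equations). He proved that a solution which is holomorphic near a point extends meromorphically in $x$, and described it by a formal series that may diverge. This assumes analyticity and gives no global continuation in time. Indeed, such a continuation can fail \cite{Dom14}.

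In this article we treat both questions for bounded solutions. We show that if $u$ and $v$ are bounded and their Cauchy data on the line $x=0$ agree with (\ref{YYmap}), then $v$ extends meromorphically to all of $\C^2$, and (\ref{YYmap}) holds everywhere. Both solutions are then given by one Riemann--Hilbert problem on a circle, as in the theory of Segal and Wilson \cite{SW}. The theorem holds for every higher flow of the matrix AKNS hierarchy. As applications, we first identify the periodic and the localized solutions that the transformations can connect. Next we prove a sharp amplitude bound in the focusing case. We then classify the odd solutions of finite mass in the defocusing case, and show that boundedness cannot be relaxed to any rate of growth. Last, we prove that the transformations reach all bounded global solutions of the diffusion equations introduced in \cite{YY}.

Several of our tools are known. The evolution of Weyl functions, and their recovery from data on $x=0$, were developed by L.~A. and A.~L. Sakhnovich (see \cite{Sakh}). The link between Segal--Wilson solutions and Weyl functions that continue through infinity goes back to Johnson \cite{Johnson} for the Korteweg--de Vries equation, and a related Toeplitz construction of NLS flows is given in \cite{KWXZ}. Our new step is to note that the local and nonlocal Weyl functions live in perpendicular half-planes, and that the time evolution forces them to agree where these overlap.

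\section{Transformations of bounded solutions}

\subsection{Complex form of the equations}
Let $q$ and $r$ be $m_1\times m_2$ and $m_2\times m_1$ matrix functions of $(z,s)$. The $n$-th AKNS flow is the compatibility condition of
\begin{equation}\label{Lax}
\Phi_z=U\Phi,\quad \Phi_s=V\Phi,\qquad U=\lambda J+Q,\quad
J=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\quad
Q=\begin{pmatrix}0&q\\ r&0\end{pmatrix}.
\end{equation}
To define $V$, note that the Riccati equations
\begin{equation}\label{Ric}
\rho_z=r-2\lambda\rho-\rho q\rho,\qquad
\tilde\rho_z=q+2\lambda\tilde\rho-\tilde\rho r\tilde\rho
\end{equation}
have unique formal solutions $\rho_f=r/(2\lambda)+\cdots$ and $\tilde\rho_f=-q/(2\lambda)+\cdots$ in negative powers of $\lambda$. Put
\begin{equation}\label{Vdef}
G_f=\begin{pmatrix}I&\tilde\rho_f\\ \rho_f&I\end{pmatrix},\qquad
V=2^{n-1}\big(\lambda^nG_fJG_f^{-1}\big)_+ ,
\end{equation}
where $+$ denotes the polynomial part. The leading term of $V$ is $2^{n-1}\lambda^nJ$. Its other coefficients are polynomials in $q$, $r$ and their $z$-derivatives of order less than $n$. For $n=2$ and $n=3$ the flows are
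\begin{align}
q_s&=q_{zz}-2qrq, & r_s&=-r_{zz}+2rqr,\label{flow2}\\
q_s&=q_{zzz}-3q_zrq-3qrq_z, & r_s&=r_{zzz}-3r_zqr-3rqr_z .
\end{align}

A \emph{section} is a set $\alpha\R\times\beta\mathcal I\subset\C^2$, where $|\alpha|=|\beta|=1$, $\mathcal I=(-t_0,t_0)$ and $0<t_0\le\infty$. A solution on a section is a $C^\infty$ solution $(q,r)$ defined only there, with $\partial_z$ and $\partial_s$ taken along the section. We call it \emph{bounded} if $q$, $r$ and their $z$-derivatives of order less than $n$ are bounded. The transformations of \cite{YY} pass from one section to another, as follows.

\begin{enumerate}
\item For the NLS equations take $n=2$. A solution $v$ of (\ref{NLS}) and a solution $u$ of (\ref{NNLS}) give solutions of (\ref{flow2}) on a \emph{local} and a \emph{nonlocal} section:
\begin{equation}\label{secNLS}
(q,r)(x,it)=\big(v(x,t),\sigma v^*(x,t)\big),\qquad
(q,r)(-ix,-it)=\big(u(x,t),\sigma u^*(-x,t)\big).
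\end{equation}
We call $(u,v)$ a \emph{pair} if both are defined on $\R^2$ and
\begin{equation}\label{match}
u(0,t)=v(0,-t),\qquad u_x(0,t)=-iv_x(0,-t)\qquad (t\in\R).
\end{equation}
This says that $q,r,q_z,r_z$ agree on the common line $z=0$.

\item For the CMKdV equations
\begin{equation}\label{CMKdV}
u_t+u_{xxx}+6\sigma u\,u^*(-x,-t)\,u_x=0,\qquad v_t+v_{xxx}-6\sigma|v|^2v_x=0,
\end{equation}
take $n=3$ and
\begin{equation}\label{secKdV}
(q,r)(x,-t)=\big(v(x,t),\sigma v^*(x,t)\big),\qquad
(q,r)(-ix,-it)=\big(u(x,t),\sigma u^*(-x,-t)\big).
\end{equation}
These sections meet only at the origin. We call $(u,v)$ a \emph{pair} if both are defined on some strip $\R\times\mathcal I$, the function $v$ is real analytic near the origin, and $u(x,t)=v(-ix,it)$ near the origin.

\item The vector and matrix NLS equations are obtained from (\ref{secNLS}) by reading $*$ as the conjugate transpose. The Sasa--Satsuma equation is the third flow with $q=(v,v^*)$ and $r=-(v^*,v)^T$. Its nonlocal version lives on the second section in (\ref{secKdV}).
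\end{enumerate}
A pair is \emph{bounded} if both members are bounded in the above sense.

\subsection{Band-limited solutions and the main theorem}
We recall the dressing construction \cite{SW}. Let $\rho(\lambda)$ and $\tilde\rho(\lambda)$ be holomorphic at $\lambda=\infty$ and vanish there. Put
\begin{equation}\label{Gdef}
G=\begin{pmatrix}I&\tilde\rho\\ \rho&I\end{pmatrix},\qquad
\theta=\lambda z+2^{n-1}\lambda^ns,\qquad S=e^{\theta J}G^{-1},
\end{equation}
and fix $R$ such that $G$ is holomorphic and invertible for $|\lambda|\ge R$. We seek
\begin{equation}\label{RH}
M=I+M_1\lambda^{-1}+M_2\lambda^{-2}+\cdots\quad(|\lambda|\ge R)
\quad\text{such that}\quad \Phi=MS\ \text{ is entire in }\lambda .
\end{equation}
Let $P_-$ be the projection onto the Hardy space of row vectors that are holomorphic for $|\lambda|>R$ and vanish at infinity. Let $\mathcal Tf=P_-(fS)$ on this space. Row by row, (\ref{RH}) reads $\mathcal T(M-I)=-P_-S$. The Toeplitz operator $\mathcal T$ is Fredholm, is entire in $(z,s)$, and is invertible at the origin, where it is multiplication by $G^{-1}$. Hence it has index zero, and by the analytic Fredholm theorem $M$ is meromorphic on $\C^2$.

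Where $M$ exists, Liouville's theorem gives $\det M=\det G$ and
\begin{equation}\label{Meq}
M_z=\lambda[J,M]+QM,\qquad Q=-[J,M_1],\qquad
\Phi_s\Phi^{-1}=2^{n-1}(\lambda^nMJM^{-1})_+ .
\end{equation}
The ratios $M_{21}M_{11}^{-1}$ and $M_{12}M_{22}^{-1}$ of the blocks of $M$ solve (\ref{Ric}), so their Taylor series at infinity are $\rho_f$ and $\tilde\rho_f$. Thus $MJM^{-1}=G_fJG_f^{-1}$, and $\Phi$ solves (\ref{Lax}). We call the meromorphic solution $Q$, and its restriction to any section on which it is regular, \emph{band-limited}. Its formal series at the origin converge, with sums $\rho$ and $\tilde\rho$. The name is explained by Theorem \ref{T2}.

\begin{theorem}\label{T1}
Let $n\ge2$, and suppose that we are given one of the following.
\begin{enumerate}
\item[(A)] Bounded solutions on $\R\times\beta\R$ and on $i\R\times\beta\R$ whose $z$-derivatives of orders $0,\dots,n-1$ agree on $z=0$.
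\item[(B)] For $n\ge3$, bounded solutions on $\R\times\beta_1\mathcal I$ and on $i\R\times\beta_2\mathcal I$ which, near the origin, are restrictions of one holomorphic function.
\item[(C)] One bounded solution on $\alpha\R\times\beta\R$, where $\re[\beta(i/\alpha)^n]\ne0$.
\end{enumerate}
Then the given solutions are restrictions of a single band-limited solution. It is meromorphic on $\C^2$ and holomorphic near the given sections.
\end{theorem}

Case (A) covers the scalar, vector and matrix NLS equations. Case (B) covers the CMKdV and Sasa--Satsuma equations, and needs boundedness only for an arbitrarily short time. Case (C) is used in Sec.~\ref{other}.

\subsection{Weyl functions}
Consider a bounded solution on $\alpha\R\times\beta\mathcal I$, with $\|q\|,\|r\|\le A$ in operator norm. Let $\Phi$ solve (\ref{Lax}) with $\Phi(0,0,\lambda)=I$. It is entire in $\lambda$, of order at most $n$. Write $\eta=|\re(\alpha\lambda)|$ and $\mu=(2\lambda)^n$. We state everything for $\rho$, since $\tilde\rho$ is treated in the same way.

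\begin{lemma}\label{L1}
For $\eta>A$ and each $s$, Eq.~(\ref{Ric}) has exactly one solution on $\alpha\R$ with $\|\rho\|\le1$. This Weyl function is holomorphic in $\lambda$ and obeys $\|\rho\|\le A/\eta$. Its graph, the column space of $\binom I\rho$, is transported by $\Phi$ in both $z$ and $s$. As $\lambda\to\infty$ with $\eta\ge\epsilon|\lambda|$, it has the asymptotic series $\rho_f$, locally uniformly in $(z,s)$.
\end{lemma}

\begin{proof}
Replacing $\alpha$ by $-\alpha$ if necessary, assume that $\re(\alpha\lambda)>0$, and write $z=\alpha\xi$. The bounded solutions of (\ref{Ric}) are the bounded solutions of
\begin{equation}\label{inteq}
\rho(\xi)=\alpha\int_{-\infty}^{\xi}e^{-2\alpha\lambda(\xi-\xi')}(r-\rho q\rho)(\xi')\,d\xi' .
\end{equation}
On the unit ball of the supremum norm, the right side has norm and Lipschitz constant at most $A/\eta<1$. This gives existence, uniqueness, holomorphy and the bound.

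Since $V$ is bounded for fixed $\lambda$, we have $\Phi(z,s)\Phi(z,s_0)^{-1}\to I$ as $s\to s_0$, uniformly in $z$. For $s$ near $s_0$, this matrix therefore maps the graph of $\rho(\cdot,s_0)$ to the graph of a solution of (\ref{Ric}) with norm less than one. By uniqueness that solution is $\rho(\cdot,s)$. This proves the transport property.

The truncation of $\rho_f$ after $\lambda^{-N}$ solves (\ref{Ric}) up to $O(\lambda^{-N})$ on compact sets. Its difference $d$ from $\rho$ is bounded there, and satisfies $d_z=-2\lambda d+O(\|d\|)+O(\lambda^{-N})$. Gronwall's inequality on $[\xi-1,\xi]$ gives $d=O(\lambda^{-N-1})$.
\end{proof}

Transport in $s$ means that
\begin{equation}\label{Rict}
\rho_s=V_{21}+V_{22}\rho-\rho V_{11}-\rho V_{12}\rho=-\mu\rho+F(s,\lambda,\rho).
\end{equation}
We use this at $z=0$. For $|\lambda|\ge1$ and $\|\rho\|\le1$, both $\|F\|$ and the Lipschitz constant of $F$ in $\rho$ are at most $C|\lambda|^{n-1}$. If $\rho_1$ and $\rho_2$ solve (\ref{Rict}) on a segment $\beta[-\ell,\ell]$ and have norm at most one, then
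\begin{equation}\label{compare}
\|\rho_1-\rho_2\|\big|_{s=0}\le2\exp\big[-\ell\,\big(|\re(\beta\mu)|-C|\lambda|^{n-1}\big)\big].
\end{equation}
This is Gronwall's inequality, started at the end of the segment from which the linear term damps.

\subsection{Proof of Theorem \ref{T1}}
We first show that $\rho(0,0,\lambda)$ continues holomorphically to $\lambda=\infty$. In cases (A) and (B), let $\rho_1$ and $\rho_2$ be the Weyl functions of the two sections at $z=0$. They are defined for $|\re\lambda|>A$ and for $|\im\lambda|>A$. These regions cover a punctured neighborhood of infinity, and they overlap in four quadrants. It is enough to prove that $\rho_1=\rho_2$ at $s=0$ in each quadrant. The glued function is then bounded by one, so its singularity at infinity is removable. Its value there is zero by Lemma \ref{L1}.

\emph{Case (A).} The two functions solve the same equation (\ref{Rict}) on the whole line $\beta\R$. Each quadrant contains a nonempty open set on which $|\re(\beta\mu)|>C|\lambda|^{n-1}$. There we let $\ell\to\infty$ in (\ref{compare}) and obtain $\rho_1=\rho_2$. The identity theorem extends this to the quadrant.

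\emph{Case (B).} Now $F$ is holomorphic on a disc $|s|\le\ell<t_0$, with bounds of the same form. Move the vertex $\lambda_0$ of the quadrant slightly inward. Choose an interior ray from $\lambda_0$ on which $|\re(\beta_j\mu)|\ge c|\mu|$ for $j=1,2$ and large $\lambda$, with $c>0$. For such $\lambda$, put $s_*=-\ell\mu^*/|\mu|$, and let $K$ be the convex hull of $s_*$ and the disc $|s|\le\ell/2$. If $s\in K$ and $s'$ lies on the segment from $s_*$ to $s$, then $|\arg[\mu(s-s')]|\le\pi/6$. Hence the map
\[
\rho\mapsto\int_{s_*}^se^{-\mu(s-s')}F\big(s',\lambda,\rho(s')\big)\,ds'
\]
has norm and Lipschitz constant $O(1/|\lambda|)$ on the unit ball of functions continuous on $K$ and holomorphic inside. Its fixed point $\rho_0$ solves (\ref{Rict}). Compare $\rho_0$ with $\rho_j$ on $\beta_j[-\ell/4,\ell/4]$ by (\ref{compare}). We find that $D=(\rho_1-\rho_2)|_{s=0}$ is $O(e^{-c'|\lambda|^n})$ along the ray, with $c'>0$.

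The variable $\omega=\pm(\lambda-\lambda_0)^2$ maps the quadrant onto the upper half-plane. There $\|D\|\le2$, and since $n>2$, the function $D$ decays faster than every exponential on a ray. For any $N>0$, apply the Phragm\'en--Lindel\"of principle to $e^{-iN\omega}D$ on the two sides of this ray. It shows that $e^{-iN\omega}D$ is bounded in the half-plane, and hence bounded by its boundary bound $2$. Letting $N\to\infty$ gives $D=0$.

\emph{Case (C).} In two narrow sectors around the line $\re(\alpha\lambda)=0$ we have $|\re(\beta\mu)|\ge c|\lambda|^n$. For large $\lambda$ in these sectors, the contraction argument of Lemma \ref{L1} applies to (\ref{Rict}) on $\beta\R$. It gives a solution of norm at most one that is holomorphic in $\lambda$. By (\ref{compare}) with $\ell\to\infty$, this solution equals the Weyl function wherever both are defined. So we again have a bounded holomorphic function near infinity.

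\emph{Reconstruction.} Form $G$ from the continued functions $\rho(0,0,\lambda)$ and $\tilde\rho(0,0,\lambda)$. In cases (A) and (B) it is the same matrix for both sections. On each section define
\begin{equation}\label{Mdef}
M=\Phi\,G\,e^{-\theta J},\qquad|\lambda|\ge R .
\end{equation}
For $\eta>A$, Lemma \ref{L1} shows that the first block column of $M$ is $\binom{I}{\rho(z,s,\lambda)}m$, where
\[
m_z=q\rho\,m,\qquad m_s=(V_{11}+V_{12}\rho-2^{n-1}\lambda^n)\,m,\qquad m(0,0)=I .
\]
By (\ref{Vdef}), $VG_f=2^{n-1}\lambda^nG_fJ+O(1/\lambda)$. Since $\rho$ has the asymptotic series $\rho_f$, both coefficients above are $O(1/\lambda)$ for $\eta\ge\epsilon|\lambda|$, locally uniformly in $(z,s)$. The second block column behaves in the same way.

Thus, at each fixed $(z,s)$, we have $M\to I$ outside two arbitrarily narrow sectors. Also $\|M\|\le e^{C'|\lambda|^n}$ by (\ref{Mdef}). Taking the sectors narrower than $\pi/n$, the Phragm\'en--Lindel\"of principle shows that $M$ is bounded in them. Hence $M$ is holomorphic at infinity and solves (\ref{RH}).

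Finally, if $\mathcal Tf=0$, then $fM^{-1}=(fS)\Phi^{-1}$ is entire and vanishes at infinity, so $f=0$. Thus $\mathcal T$ is invertible on the section, and the band-limited solution is holomorphic near it. It equals the given solution there, since both have the same $\Phi$. \qed

\medskip
The restriction $n\ge3$ in case (B) is necessary. For $n=2$, take $r=0$ and
\[
q=\int_1^2\chi(a)\,(s+ia)^{-1/2}\exp\Big[-\frac{z^2}{4(s+ia)}\Big]da ,
\]
with a nonzero, nonnegative $\chi\in C_c^\infty(1,2)$. For $s=it$ and $|t|<1/2$, this nonzero solution decays rapidly on both axes of the $z$-plane. If it were band-limited, it would be a contour integral of $e^{2\theta}\tilde\rho$, and so of exponential type in $z$. The Phragm\'en--Lindel\"of principle would then force it to vanish.

\section{Periodic and localized solutions in the NLS and CMKdV equations}
In this section and the next two, pairs are scalar NLS or CMKdV pairs, and $\rho(\lambda)$ means $\rho(0,0,\lambda)$. Define the amplitudes at infinity by
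\begin{equation}
B_v=\limsup_{|x|\to\infty}|v(x,0)|,\qquad
B_u=\Big(\limsup_{x\to+\infty}|u(x,0)|\cdot\limsup_{x\to-\infty}|u(x,0)|\Big)^{1/2}.
\end{equation}
A solution is \emph{finite-gap} if $P_z=[U,P]$, $P_s=[V,P]$ has a nonzero traceless solution that is polynomial in $\lambda$. It is a \emph{multi-soliton} if it arises from $Q=0$ by a monic polynomial Darboux matrix. This includes multiple-pole solutions and the zero solution.

\begin{theorem}\label{T2}
Let $(u,v)$ be a bounded pair.
\begin{enumerate}
\item[(a)] If $u(\cdot,0)$ or $v(\cdot,0)$ is periodic, then both solutions are finite-gap.
\item[(b)] If $v(\cdot,0)\in L^1$, then its off-diagonal scattering coefficients $b(k)$, $\tilde b(k)$ vanish for real $|k|>B_u$. If $u(\cdot,0)\in L^1$, then its coefficients vanish for real $|k|>B_v$.
\item[(c)] Both solutions are multi-solitons if one of $u(\cdot,0)$, $v(\cdot,0)$ decays exponentially. The same holds if one is integrable and the other tends to zero.
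\end{enumerate}
\end{theorem}

Part (a) may be compared with the theorem of Gesztesy and Weikard \cite{GW} on elliptic AKNS potentials, which starts from meromorphic potentials with two periods. The proof uses the following lemma.

\begin{lemma}\label{L2}
For a bounded pair, $\rho$ and $\tilde\rho$ continue meromorphically to the complement of the rectangle $|\re\lambda|\le B_v$, $|\im\lambda|\le B_u$.
\end{lemma}

\begin{proof}
Equation (\ref{inteq}) involves only a half-line. It is unchanged by the scaling $(q,r,\rho)\to(cq,r/c,\rho/c)$ with constant $c>0$. Far out on either end of either section at $s=0$, such a scaling achieves $|q|,|r|\le B+\epsilon$, where $B$ is $B_v$ or $B_u$ respectively. At such a point the Weyl function therefore continues holomorphically to the corresponding half-plane $\eta>B+\epsilon$. Transport to the origin by the entire matrix $\Phi^{-1}$ gives a meromorphic function there. Two adjacent half-planes overlap in a quadrant. The continuations agree in that quadrant, because they agree for large $\lambda$.
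\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) Let $\alpha L$ be a period of $Q(\cdot,0)$ on $\alpha\R$. By uniqueness the Weyl functions have this period. So the columns of $G$ are eigenvectors of the monodromy matrix $\Phi(\alpha L,0,\lambda)$, with eigenvalues $e^{\pm\alpha L\lambda}(1+o(1))$ as $\eta\to\infty$. The traceless part of this entire matrix is therefore $f\,\Gamma$, where $\Gamma=GJG^{-1}$ and the scalar $f$ is not identically zero. Hence $\Gamma/\Gamma_{11}$ is meromorphic in $\C$. It is also holomorphic at infinity, so it is rational. Let the polynomial $p$ clear its denominators. Then
\[
P=\Phi\,(p\,\Gamma/\Gamma_{11})\,\Phi^{-1}=(p/\Gamma_{11})\,MJM^{-1}
\]
is entire and has polynomial growth. It is the required polynomial on both sections.

(b) Suppose that $Q(\cdot,0)$ is integrable on the line $z=\alpha\xi$, and put $\alpha\lambda=-ik$. We use the standard Jost solutions \cite{AKNS} that are asymptotic to $(1,0)^Te^{-ik\xi}$ at $-\infty$ and at $+\infty$. They are holomorphic for $\im k>0$ and $\im k<0$ respectively, and are continuous and nonzero up to the real axis. Their Wronskian is $\pm b(k)$.

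For $\eta>A$, the solutions lying in the graph of $\rho$ decay at the same end as the respective Jost solution. So $\rho$ is the ratio of the components of that Jost solution. Therefore $b(k)=0$ exactly when the two boundary values of $\rho$ at $k$ coincide on the Riemann sphere. By Lemma \ref{L2} they coincide in the stated range. The function $\tilde\rho$ gives $\tilde b$ in the same way.

(c) Under exponential decay, $b$ and $\tilde b$ are analytic near $\R$, so they vanish identically by (b). In the other case they vanish identically by (b) and continuity. Hence $\rho$ and $\tilde\rho$ are continuous across the axis as maps into the Riemann sphere. By Morera's theorem they are meromorphic on the whole sphere, so they are rational. Let $d$ be a monic common denominator. Then $dM=\Phi\,(dG)\,e^{-\theta J}$ is entire, so it is a monic matrix polynomial. By (\ref{Meq}) it is a Darboux matrix from zero to $Q$.
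\end{proof}

\section{An amplitude bound in the nonlocal focusing equations}
In \cite{YY}, the solitons of the focusing nonlocal CMKdV equation were obtained from singular local solutions. The next theorem shows that no bounded local solution could have been used.

\begin{theorem}\label{T3}
If $\sigma=1$ and $(u,v)$ is a bounded pair, then
\begin{equation}\label{maxp}
\sup_{x,t}|v(x,t)|\le B_u .
\end{equation}
In particular, if $u(x,0)\to0$ at one end of the line, then $u=v=0$.
\end{theorem}

Equality holds for the NLS solution $v=Be^{-2iB^2t}$ and for the CMKdV solution $v=B$. The last assertion excludes one-sided steps as well as localized waves.

We need the following facts from Weyl theory. The second is used in Sec.~\ref{defoc}. A function is of \emph{bounded type} if it is a quotient of two bounded holomorphic functions.

\begin{lemma}\label{L3}
Let $q,r$ be bounded scalar functions on $\alpha\R$.
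\begin{enumerate}
\item[(i)] If $\alpha Q$ is Hermitian, then $\rho$ continues holomorphically to both half-planes $\eta>0$, with $|\rho|\le1$.
\item[(ii)] If $\alpha Q$ is anti-Hermitian and square integrable, then $\rho$ continues to a function of bounded type in both half-planes.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that $\re(\alpha\lambda)>0$. Solve $y_\xi=\operatorname{diag}(0,-2\alpha\lambda)y+\alpha Qy$ with $y(-N)=(1,0)^T$, and put $\rho_N=y_2/y_1$. For $\eta>A$ this is the solution of (\ref{inteq}) with the potential cut off at $-N$. So $|\rho_N|\le1$, and Gronwall's inequality gives $|\rho_N-\rho|\le2e^{-2(\eta-A)N}$ at $\xi=0$.

In case (i), $(|y_1|^2-|y_2|^2)_\xi=4\eta|y_2|^2$. Thus $|\rho_N|<1$ for all $\eta>0$, and Montel's theorem gives the claim.

In case (ii), $(|y_1|^2+|y_2|^2)_\xi=-4\eta|y_2|^2$. Thus a subsequence of $y(0)$ converges to a bounded holomorphic vector in $\eta>0$. For $\eta>A$, Young's inequality in (\ref{inteq}) gives $\|\rho_N\|_2\le\|q\|_2/\eta$. Hence
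\[
|y_1(0)|=\Big|\exp\int_{-N}^0\alpha q\rho_N\,d\xi\Big|\ge e^{-\|q\|_2^2/\eta}.
\]
So the first component of the limit is not identically zero, and the ratio of the two components continues $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $(z,s)$ on the local section, and write $B=B_u$. The function $\rho(z,s,\cdot)=M_{21}/M_{11}$ is holomorphic at infinity, where it equals $v^*/(2\lambda)+O(\lambda^{-2})$. By Lemma \ref{L2} and transport, it is meromorphic for $|\im\lambda|>B$. By Lemma \ref{L3}(i), it is holomorphic and bounded by one off the imaginary axis. So it is holomorphic and bounded by one outside the segment $[-iB,iB]$.

If $B=0$, it vanishes by Liouville's theorem. If $B>0$, the function $B/(\lambda+\sqrt{\lambda^2+B^2})$ maps the exterior of the segment conformally onto the unit disc. The Schwarz lemma gives
\[
|\rho(z,s,\lambda)|\le\frac{B}{|\lambda+\sqrt{\lambda^2+B^2}|}.
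\]
Letting $\lambda\to\infty$ proves (\ref{maxp}). If $v=0$, then $u=0$ by Theorem \ref{T1}.
\end{proof}

The final Schwarz-lemma estimate is the known bound for reflectionless Dirac operators \cite{RZ}. What is new is that a bounded nonlocal partner forces $v$ to be reflectionless outside an interval of half-length $B_u$.

\section{Regular solutions in the nonlocal defocusing equations}\label{defoc}
We now turn to converses of Theorem \ref{T1}.

\subsection{Nonsingular pairs}
Write $f^\#(\lambda)=f(-\lambda^*)^*$, entrywise for matrices, and $f^\dagger=(f^\#)^T$. The reductions in (\ref{secNLS}) and (\ref{secKdV}) are restrictions of the single relation
\begin{equation}\label{real}
r(z,s)=\sigma\,q\big(z^*,(-1)^{n-1}s^*\big)^* .
\end{equation}
If a band-limited solution obeys (\ref{real}) on one section, then it does so on $\C^2$ by the identity theorem.

\begin{lemma}\label{L4}
A scalar band-limited solution obeys (\ref{real}) if and only if $\tilde\rho=\sigma\rho^\#$. If this holds with $\sigma=-1$, then it is regular on the whole local plane. If moreover $\rho$ is even, then it is regular on the whole nonlocal plane, and $q(\cdot,0)$ is odd.
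\end{lemma}

\begin{proof}
Under (\ref{real}), for real $z$ and $s=0$, the series $\sigma\rho_f^\#$ solves the second equation in (\ref{Ric}). Hence $\tilde\rho=\sigma\rho^\#$. Conversely, this identity says that $G=\Sigma G^\#\Sigma^{-1}$, where $\Sigma=\left(\begin{smallmatrix}0&\sigma\\1&0\end{smallmatrix}\right)$. Uniqueness in (\ref{RH}) gives $M(z^*,(-1)^{n-1}s^*)=\Sigma M(z,s)^\#\Sigma^{-1}$. The coefficient of $\lambda^{-1}$ yields (\ref{real}).

For regularity we use the usual vanishing argument \cite{ZhouX,Dom14}. If $\sigma=-1$, then $G^\dagger G=(\det G)I$. On the local plane $\theta^\#=-\theta$, so $SS^\dagger=I/\det G$. If $\mathcal Tf=0$, then $(fS)(fS)^\dagger=ff^\dagger/\det G$ is entire and vanishes at infinity. It is therefore zero. On the imaginary axis $ff^\dagger=|f|^2$, so $f=0$, and $\mathcal T$ is invertible. In the same way $\Phi\Phi^\dagger=MM^\dagger/\det G=I$. Thus $\Phi$ is unitary for imaginary $\lambda$.

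If $\rho$ is even, then $G^\dagger(\lambda)$ is also the conjugate transpose of $G(\lambda^*)$. On the nonlocal plane $\theta(\lambda^*)^*=-\theta(\lambda)$. So the same argument applies there, with the real axis in place of the imaginary axis. Finally, uniqueness gives $M(-z,0,-\lambda)=M(z,0,\lambda)$, so $q(\cdot,0)$ is odd.
\end{proof}

Thus, for $\sigma=-1$, a bounded nonlocal solution has a bounded local partner only if it is band-limited. If it is band-limited, it always has a local partner that is smooth on $\R^2$.

\subsection{Classification of odd pairs of finite mass}
\begin{theorem}\label{T4}
Let $\sigma=-1$. The Weyl function gives a one-to-one correspondence between the bounded pairs with $v(\cdot,0)$ odd and $u(\cdot,0),v(\cdot,0)\in L^2$, and the functions
\begin{equation}\label{genus0}
\rho(\lambda)=\frac{c}{\lambda^{2m}}\,
\frac{\prod_j(1-\zeta_j^2/\lambda^2)}{\prod_j(1-\kappa_j^2/\lambda^2)},\qquad
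c\in\C,\quad m\in\{1,2,\dots\},\quad \sum_j|\zeta_j|+\sum_j|\kappa_j|<\infty .
\end{equation}
Each such pair extends to a bounded pair on $\R^2$, with which we identify it. If $c\ne0$ and $\rho$ has infinitely many zeros or poles, then the pair is not finite-gap.
\end{theorem}

\begin{proof}
Let $\rho$ be given by (\ref{genus0}). Lemma \ref{L4} gives a smooth pair on $\R^2$ with $v(\cdot,0)$ odd. Let $d=d_0d_0^\#$, where $d_0=\prod(1-\kappa_j^2/\lambda^2)$, and put
\begin{equation}\label{hdef}
h=(1+1/\lambda)^{2m}\prod_j(1+|\zeta_j|/\lambda)^2\prod_j(1+|\kappa_j|/\lambda)^4 .
\end{equation}
For $\re\lambda\ge0$ and any $\zeta$, we have $|1-\zeta^2/\lambda^2|\le1+|\zeta/\lambda|^2\le\big|1+|\zeta|/\lambda\big|^2$. So $|h|\ge1$ and $\|dG\|\le C|h|$ in this half-plane.

At a point of the local plane, consider $dM/h=\Phi\,(dG/h)\,e^{-\theta J}$. It is holomorphic for $\re\lambda>0$. It is bounded on bounded sets by the right side, and near infinity by the left side. On the imaginary axis $\Phi$ and $e^{-\theta J}$ are unitary, so its norm there is at most $C$. By the maximum principle, $\|dM\|\le C|h|$ in the half-plane, with $C$ independent of the point.

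Replacing $\lambda$ by $-\lambda$ in $h$ treats the left half-plane. Replacing it by $\pm i\lambda$ treats the two half-planes that belong to the nonlocal plane. Thus $M$ is bounded on a large circle, uniformly on both planes, and so is each coefficient $M_j$. By (\ref{Meq}),
\[
\partial_zM_j=[J,M_{j+1}]+QM_j ,
\]
so all $z$-derivatives of $Q$ are bounded. In particular $\partial_z(M_1)_{11}=qr/2$. At $t=0$ we have $qr=-|v|^2$ on the local line and, by oddness, $qr=|u|^2$ on the nonlocal line. Since $M_1$ is bounded, both masses are finite. The ratio $M_{21}/M_{11}$ is uniformly small for large $\lambda$. By Lemma \ref{L1} it is the Weyl function, so the pair has the prescribed $\rho$.

Conversely, take a bounded pair with the stated properties. By Theorem \ref{T1} and Lemma \ref{L4} it is determined by $\rho$, and we may assume that $\rho\not\equiv0$. Square integrable functions with bounded derivative tend to zero, so $B_u=B_v=0$. By Lemma \ref{L2}, $\rho$ is a meromorphic function of $w=1/\lambda$ in all of $\C$. Since $q(\cdot,0)$ and $r(\cdot,0)$ are odd, $\rho(-z,0,-\lambda)$ solves (\ref{Ric}). Hence $\rho(\lambda)$ is even.

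By Theorem \ref{T1}, $u(\cdot,0)$ is odd too. So $\alpha Q$ is anti-Hermitian on both lines. By Lemma \ref{L3}(ii), $\rho$ is of bounded type in all four coordinate half-planes of $w$. The Blaschke conditions for its zeros and poles $w_j\ne0$ give
\[
\sum_j\frac{|\re w_j|+|\im w_j|}{1+|w_j|^2}<\infty ,
\]
so $\sum1/|w_j|<\infty$. Divide $\rho$ by the expression (\ref{genus0}) with the same zeros and poles and with $c=1$. The quotient $E(w)$ is even, entire and zero-free. The products are of bounded type in each half-plane, by the estimate following (\ref{hdef}). Hence $\log|E|$ is a difference of positive harmonic functions in each half-plane. By Harnack's inequality it is $O(|w|)$ as $w\to\infty$ within an angle $\pi/4$ of each half-plane's axis of symmetry. These four sectors cover the plane, so $\log|E|$ is affine. It is even, so $E$ is constant. This proves (\ref{genus0}).

Finally, suppose that the pair is finite-gap, with polynomial $P$. Then $Y=M^{-1}PM$ solves $Y_z=\lambda[J,Y]$. Comparing the highest powers of $\lambda$ shows that its off-diagonal entries vanish. So $(1,\rho)^T$ is an eigenvector of $P$ at the origin, and $P_{21}-2P_{11}\rho-P_{12}\rho^2=0$. Hence $\rho$ is algebraic. If it is nonzero, it has finitely many zeros and poles.
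\end{proof}

An odd solution of (\ref{NNLS}) also solves a local equation, but a shift removes this symmetry. For the pairs of Theorem \ref{T4}, $M$ and $M^{-1}$ are uniformly bounded on a circle. For small real $\delta$, the symbol $Me^{\lambda\delta J}M^{-1}$ is therefore uniformly close to $I$. Problem (\ref{RH}) for this symbol has a uniformly bounded solution $M'$, given by a Neumann series, and $M(z+\delta,s)=M'M(z,s)$. Thus $q(z+\delta,s)$ gives a bounded pair. If $q\not\equiv0$ and $\delta\neq0$, its initial data are neither even nor odd, since otherwise $|v(\cdot,0)|$ would be periodic.

As an illustration, take the classical two-soliton solution of the focusing NLS equation
\begin{equation}
v(x,t)=2\sqrt2\;\frac{e^{2t}\sinh[(1+i)x]+e^{-2t}\sin[(1+i)x]}{\cosh2x+\cos2x+2\cosh4t}.
\end{equation}
It obeys $v(-ix,-t)=-iv(x,t)$. So $v(x+\delta,t)$ is transformed into $u(x,t)=-iv(x+i\delta,t)$. For $|\delta|\le1/2$, the real part of the denominator of $u$ exceeds $0.4(\cosh2x+\cosh4t)$. This pair is bounded, and both members decay exponentially in $x$. Theorem \ref{T3} shows that nothing similar exists for $\sigma=1$.

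\subsection{Boundedness cannot be relaxed}
\begin{theorem}\label{T5}
Let $W\ge0$ be any function increasing to infinity on $[0,\infty)$. For $\sigma=-1$ there is an NLS pair that is not band-limited and satisfies
\[
|u|+|u_x|+|v|+|v_x|\le1+W(|x|+|t|).
\]
\end{theorem}

\begin{proof}
Let $(u_N,v_N)$ be the pair with $\rho=\sum_{j=1}^Nc_j/(\lambda^2-j^2)$, where $0\le c_j\le1$, and let $u_0=v_0=0$. Repeat the first part of the last proof with $d=\prod_{j\le N}(1-j^2/\lambda^2)$ and $h=(1+1/\lambda)^{2N}$. It bounds $|u_N|+|u_{N,x}|+|v_N|+|v_{N,x}|$ by a constant $C_N$ independent of the $c_j$.

Choose $L_N$ increasing to infinity with $W(L_N)\ge C_N$, where $L_0=C_0=0$. As $c_N\to0$, the $N$-th pair tends to the previous one in $C^\infty$ on compact sets, because $\mathcal T$ is invertible and depends continuously on $c_N$. Choose the $c_N>0$ in turn so that, on $|x|+|t|\le L_N$, the $C^N$ norms of $u_N-u_{N-1}$ and $v_N-v_{N-1}$ sum to at most $2^{-N}$. The limit is a smooth pair. For $L_N\le|x|+|t|\le L_{N+1}$ it is within $1$ of the $N$-th pair in $C^1$, which gives the growth bound.

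The coefficients of $\rho_f$ are differential polynomials, so they pass to the limit. At the origin, the coefficient of $\lambda^{-2l-2}$ is $\sum_jc_jj^{2l}$. As all $c_j$ are positive, the series diverges for every finite $\lambda$. So the pair is not band-limited.
\end{proof}

\section{Other nonlocal integrable equations}\label{other}

\subsection{Nonlocal nonlinear diffusion equations}
The reverse time and reverse space-time diffusion equations of \cite{YY} are, with $\sigma$ replaced by $-\sigma$,
\begin{equation}\label{diff}
u_t-u_{xx}+2\sigma u^2u^*(x,-t)=0,\qquad u_t-u_{xx}-2\sigma u^2u^*(-x,-t)=0 .
\end{equation}
They are the flow (\ref{flow2}) under the relation (\ref{real}), with $u=q(x,t)$ and $u=q(-ix,-t)$ respectively. Both sections fall under case (C) of Theorem \ref{T1}, in which no partner is assumed. That theorem and Lemma \ref{L4} give the following result.

\begin{theorem}
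Let $u$ be a smooth solution of either equation (\ref{diff}) on $\R^2$, with $u$ and $u_x$ bounded. Then $u(x,t)=v(x,-it)$, respectively $u(x,t)=v(-ix,it)$, where $v$ is meromorphic on $\C^2$ and solves (\ref{NLS}) at real points away from its poles. If $\sigma=-1$, then $v$ has no real poles.
\end{theorem}

So for these equations the transformation method misses no bounded global solution.

\subsection{The nonlocal derivative NLS equation}
The substitution (\ref{YYmap}) also links the equations \cite{ZhouZX,YY}
\begin{equation}\label{DNLS}
iu_t+u_{xx}+\sigma\big[u^2u^*(-x,t)\big]_x=0,\qquad iv_t+v_{xx}+i\sigma(|v|^2v)_x=0 .
\end{equation}

\begin{theorem}
Let $u$ and $v$ be smooth solutions of (\ref{DNLS}) on $\R^2$ that are bounded with two $x$-derivatives and obey (\ref{match}). Then $v$ extends meromorphically to $\C^2$, and (\ref{YYmap}) holds everywhere.
\end{theorem}

\begin{proof}
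On the two sections in (\ref{secNLS}), put $(a,b)=(v,i\sigma v^*/2)$ and $(a,b)=(u,i\sigma u^*(-x,t)/2)$. Then
\[
a_s=a_{zz}+2(a^2b)_z,\qquad b_s=-b_{zz}+2(ab^2)_z .
\]
We use the gauge equivalence with the AKNS system \cite{WS}. Since $(ab)_s=(a_zb-ab_z+3a^2b^2)_z$, we can define $\phi$ on each section by
\[
\phi_z=ab\,\phi,\qquad \phi_s=(a_zb-ab_z+3a^2b^2)\,\phi,\qquad\phi(0,0)=1 .
\]
Substitution shows that $q=a\phi^2$ and $r=(b_z-ab^2)\phi^{-2}$ solve (\ref{flow2}), and that $(\phi,b/\phi)^T$ solves (\ref{Lax}) at $\lambda=0$.

After the gauge change by $\operatorname{diag}(\phi,\phi^{-1})$, the Lax matrices keep their leading terms. Their other coefficients are polynomials in $a$, $b$ and at most two $z$-derivatives. So they are bounded, and they agree on $z=0$ by (\ref{match}) and the equations. The Riccati equation for $\phi^2\rho$ has one additional linear term, with the bounded coefficient $2ab$. For large $\eta$, the contraction in Lemma \ref{L1} and the gluing in case (A) therefore apply to $\phi^2\rho$.

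The asymptotic series and the reconstruction used only transport and local boundedness of $\rho$, so they apply as well. Hence $q$ and $\Phi$ on the two sections have common meromorphic extensions. So do $(\phi,b/\phi)^T=\Phi(z,s,0)\,(1,b(0,0))^T$ and $a=q/\phi^2$.
\end{proof}

\section{Summary}
We have shown that boundedness on both sides turns the transformations of \cite{YY} into global identities between restrictions of one meromorphic solution. For the NLS equation it is enough to match data on one line, and for the CMKdV equation it is enough to match germs at one point. Periodic pairs are finite-gap, and exponentially localized pairs are multi-solitons. In the focusing nonlocal case the sharp bound (\ref{maxp}) excludes nonzero decaying pairs. In the defocusing case the odd pairs of finite mass are exactly those given by (\ref{genus0}). For the nonlocal diffusion equations, every bounded global solution comes from the local NLS equation.

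Some questions remain. We have not classified finite-mass pairs without a parity assumption, nor decided whether a bounded pair can have a nonzero compactly supported reflection coefficient. The Davey--Stewartson and three-wave equations of \cite{YY} are not covered by our argument.

\begin{thebibliography}{99}
\bibitem{AKNS} M. J. Ablowitz, D. J. Kaup, A. C. Newell and H. Segur, The inverse scattering transform -- Fourier analysis for nonlinear problems, Stud. Appl. Math. 53, 249 (1974).
\bibitem{AM13} M. J. Ablowitz and Z. H. Musslimani, Integrable nonlocal nonlinear Schr\"odinger equation, Phys. Rev. Lett. 110, 064105 (2013).
\bibitem{AM16} M. J. Ablowitz and Z. H. Musslimani, Inverse scattering transform for the integrable nonlocal nonlinear Schr\"odinger equation, Nonlinearity 29, 915 (2016).
\bibitem{AM17} M. J. Ablowitz and Z. H. Musslimani, Integrable nonlocal nonlinear equations, Stud. Appl. Math. 139, 7 (2017).
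\bibitem{ZhouZX} Z.-X. Zhou, Darboux transformations and global solutions for a nonlocal derivative nonlinear Schr\"odinger equation, Commun. Nonlinear Sci. Numer. Simul. 62, 480 (2018).
\bibitem{Genoud} F. Genoud, Instability of an integrable nonlocal NLS, C. R. Math. 355, 299 (2017).
\bibitem{RS} Y. Rybalko and D. Shepelsky, Global conservative solutions of the nonlocal NLS equation beyond blow-up, arXiv:2209.11261.
\bibitem{ZF} Y. Zhao and E. Fan, Existence of global solutions to the nonlocal Schr\"odinger equation on the line, arXiv:2207.04151.
\bibitem{Takaoka} H. Takaoka, On inverse scattering for the nonlocal nonlinear Schr\"odinger equation with slowly decaying data, arXiv:2607.11502.
\bibitem{YY} B. Yang and J. Yang, Transformations between nonlocal and local integrable equations, Stud. Appl. Math. 140, 178 (2018); arXiv:1705.00332.
\bibitem{Dom10} A. V. Domrin, Meromorphic extension of solutions of soliton equations, Izv. Math. 74, 461 (2010).
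\bibitem{Shumkin} M. A. Shumkin, On solutions of matrix soliton equations, Theor. Math. Phys. 215, 457 (2023).
\bibitem{Dom14} A. V. Domrin, Real-analytic solutions of the nonlinear Schr\"odinger equation, Trans. Moscow Math. Soc. 75, 173 (2014).
\bibitem{SW} G. Segal and G. Wilson, Loop groups and equations of KdV type, Publ. Math. IH\'ES 61, 5 (1985).
\bibitem{Sakh} A. L. Sakhnovich, Evolution of Weyl functions and initial-boundary value problems, arXiv:1507.08796.
\bibitem{Johnson} R. Johnson, On the Sato--Segal--Wilson solutions of the K-dV equation, Pacific J. Math. 132, 343 (1988).
\bibitem{KWXZ} S. Kotani, Y. Wang, J. Xu and S. Zhang, Global flows for the cubic nonlinear Schr\"odinger equation without decay assumptions, arXiv:2609.23324.
\bibitem{GW} F. Gesztesy and R. Weikard, A characterization of all elliptic algebro-geometric solutions of the AKNS hierarchy, Acta Math. 181, 63 (1998).
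\bibitem{RZ} C. Remling and J. Zeng, Reflectionless Dirac operators and canonical systems, arXiv:2410.20218.
\bibitem{ZhouX} X. Zhou, The Riemann--Hilbert problem and inverse scattering, SIAM J. Math. Anal. 20, 966 (1989).
\bibitem{WS} M. Wadati and K. Sogo, Gauge transformations in soliton theory, J. Phys. Soc. Jpn. 52, 394 (1983).
\end{thebibliography}

\end{document}
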